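# A short proof of the Peralta–Russo continuity theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Peralta and Russo characterised the continuous derivations from a complex JB\*-triple into a Banach triple module. We give a short proof in which the only structure theory used is the functional calculus of a single element. A connectedness argument replaces triple ideals, quotient triples, minimal tripotents and the theory of finite-rank triples. The proof also shows that one of the two conditions in the characterisation is redundant. With the same tools, and without Cuntz's theorem, we prove that triple derivations and Jordan derivations on C\*-algebras are continuous.

## 1. Introduction

Let $E$ be a JB\*-triple. A *Banach triple $E$-module* is a Banach space $X$ with bounded real-trilinear products
$$\{a,b,x\}=\{x,b,a\}\in X,\qquad \{a,x,b\}=\{b,x,a\}\in X\qquad(a,b\in E,\ x\in X).$$
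These are also required to satisfy the Jordan identity, but we never use that axiom for $X$. A *derivation* is a real-linear map $\delta:E\to X$ such that
$$\delta\{a,b,c\}=\{\delta a,b,c\}+\{a,\delta b,c\}+\{a,b,\delta c\}.\tag{1}$$
These definitions include the complex modules and conjugate-linear derivations of [PR]. The *separating space* of $\delta$ and its *quadratic annihilator* are
$$S=\{s\in X:\ \delta x_n\to s\text{ for some sequence }x_n\to0\},\qquad J=\{a\in E:\ \{a,S,a\}=0\}.$$

**Theorem A.** *Let $\delta$ be a derivation from a complex JB\*-triple $E$ into a Banach triple $E$-module. The following are equivalent.*

* (i) *$\delta$ is continuous.*
* (ii) *$J$ is a (norm-closed) linear subspace of $E$ and $\{J,J,S\}=0$.*
* (iii) *$\{a,a,S\}=0$ for every $a\in J$.*

**Theorem B.** *Let $A$ be a C\*-algebra. Every triple derivation from $A$, or from its self-adjoint part $A_{sa}$, into a Banach triple module is continuous. So is every Jordan derivation from $A$ into a Banach bimodule or a Jordan Banach module.*

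### Previous results

The equivalence (i)⇔(ii) is the main theorem of Peralta and Russo [PR, Theorem 13]. (We use the numbering of the arXiv version.) They show that $J$ is a triple ideal on which $\delta$ is bounded. A gliding hump lemma for module homomorphisms, applied through the split null extension $E\oplus X$, shows that the elements of the quotient JB\*-triple $E/J$ have finite spectra. The structure theory of [BC, BLPR] then writes these elements as combinations of minimal tripotents, which are shown to vanish.

Theorem B is also due to Peralta and Russo [PR, Theorems 3 and 20]. It extends Ringrose's theorem on associative derivations [R] and the partial results for Jordan derivations in [HN, ABV]. Their proof reduces to the commutative case by Cuntz's theorem [C], which says that a linear map on a C\*-algebra is bounded if it is bounded on each C\*-subalgebra generated by one self-adjoint element.

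Extensions to generalised derivations appear in [GP]. I know of no earlier simplification of the proofs in [PR].

### What is new

1. **An elementary proof of Theorem A.** The new ingredient is Lemma 4, which concerns an arbitrary closed subspace of $E$ and is proved from the connectedness of $\mathbb R$. It makes the ideal, the quotient triple and its structure theory unnecessary. No tripotents, Peirce decompositions or biduals occur.
2. **Condition (iii).** The linearity of $J$ need not be assumed, and only diagonal products need be checked. As a result, continuity of derivations into $E^*$ takes a few lines (Corollary 5).
3. **A direct proof of Theorem B**, without Cuntz's theorem.

From [PR] I keep the set $J$, the use of cube roots, the gliding hump for the operators $Q(a)^2$, and the observation that an operator of rank one modulo $J$ does no harm. The gliding hump goes back to Bade and Curtis [BaC], and the proof of Theorem B follows the outline of [R]. No result of [PR] is assumed.

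## 2. Two standard lemmas on Banach spaces

In this section $E$ may be any Banach space with a bounded real-trilinear product that is symmetric in the outer variables, and $\delta:E\to X$ satisfies (1). Operators are real-linear. Write
$$L(a,b)x=\{a,b,x\},\quad Q(a,b)x=\{a,x,b\},\quad Q(a)=Q(a,a),\quad a^{[3]}=\{a,a,a\}.$$
Call a bounded operator $T$ on $E$ **good** if $\delta T$ is bounded. *The good operators form a right ideal:* they form a real vector space, and $TU$ is good whenever $T$ is good and $U$ is bounded.

**Lemma 1.** *Let $T$ be $L(a,b)$ or $Q(a,b)$, and let $T_X$ be the operator on $X$ given by the same formula.*

* (a) *$T_XS\subseteq S$, and there is a constant $C_T$ with $\|\delta Tx\|\le C_T(\|x\|+\|\delta x\|)$ for all $x\in E$.*
* (b) *$T$ is good if and only if $T_XS=0$.*
* (c) *There is a constant $K$ such that $\|\delta(c^{[3]})\|\le K\|c\|^3$ for every $c\in E$ for which $L(c,c)$ and $Q(c)$ are good.*

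*Proof.* By (1), the map $\delta T-T_X\delta$ is bounded. This gives (a), and shows that $T$ is good exactly when $T_X\delta$ is bounded.

Suppose that $x_n\to0$ and $\delta x_n+s_n\to y$, where $s_n\in S$. Choose $u_n$ with $\|u_n\|+\|\delta u_n-s_n\|<1/n$. Then $x_n+u_n\to0$ and $\delta(x_n+u_n)\to y$, so $y\in S$. Thus the subspace $S$ is closed, and the map $E\to X/S$ induced by $\delta$ has closed graph (cf. [S, §1]). Let $M<\infty$ be its norm.

If $T_XS=0$, it follows that $\|T_X\delta\|\le M\|T_X\|$. Conversely, if $T_X\delta$ is bounded, then $T_XS=0$ by the definition of $S$. This proves (b). For (c), apply the same estimate to both terms of $\delta(c^{[3]})=2\{c,c,\delta c\}+\{c,\delta c,c\}$. ∎

**Lemma 2 (gliding hump).** *Let $T_1,T_2,\dots$ be bounded operators on $E$ with $T_nT_m=0$ for $n\ne m$. Suppose that $\|\delta T_nz\|\le C_nw(z)$ for all $n$ and $z$, where $C_n>0$ and $w:E\to[0,\infty)$ is any function. Then $T_n^2$ is good for all large $n$.*

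*Proof.* Otherwise, for each $n$ in some infinite set $N$, choose $x_n$ with $\|T_nx_n\|\le2^{-n}$ and $\|\delta T_n^2x_n\|>nC_n$. Put $z=\sum_{n\in N}T_nx_n$. For $n\in N$ we have $T_nz=T_n^2x_n$, so $w(z)>n$. This is impossible. ∎

By Lemma 1(a), the estimate in Lemma 2 always holds when $T_n=Q(a_n)$, with $w(z)=\|z\|+\|\delta z\|$.

## 3. What we need about JB\*-triples

Now let $E$ be a complex JB\*-triple. Its product is bounded, linear and symmetric in the outer variables, and conjugate-linear in the middle one. It satisfies the Jordan identity
$$[L(p,q),L(x,y)]=L(\{p,q,x\},y)-L(x,\{q,p,y\}).\tag{2}$$
Evaluating (2) at $x$ gives
$$\{p,q,Q(x)y\}=2L(x,y)\{p,q,x\}-Q(x)\{q,p,y\}.\tag{3}$$

We quote two textbook facts.

* **The fundamental formula** [L, §2]: $Q(Q(a)b)=Q(a)Q(b)Q(a)$.
* **Functional calculus** [K, §1]: for $a\neq0$, the closed subtriple $E_a$ generated by $a$ is isometrically isomorphic to $C_0(\Omega)$ with the product $f\bar gh$. Here $\Omega\subseteq(0,\|a\|]$ is locally compact, and $a$ corresponds to the function $s\mapsto s$.

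In particular, every $a$ has a cube root $c\in E_a$, with $c^{[3]}=a$ and $\|c\|^3=\|a\|$.

Let $E(a)$ be the closure of $Q(a)E$. Call $a$ and $b$ **disjoint** if $Q(a)Q(b)=Q(b)Q(a)=0$. The following properties are well known, and we prove them for completeness.

**Lemma 3.**

* (a) *If $b\in E(a)$, then $E(b)\subseteq E(a)$, and every element disjoint from $a$ is disjoint from $b$.*
* (b) *$a\in E(a^{[3]})$ and $E_a\subseteq E(a)$.*
* (c) *Real functions $x,y\in E_a=C_0(\Omega)$ whose pointwise product is zero are disjoint.*

*Proof.* (a) For $b\in Q(a)E$ both claims follow from the fundamental formula. They pass to limits.

(b) By (a) and polarisation, $E(a)$ is a subtriple. The functions $Q(a^{[3]})f=s^6\bar f$ are dense in $C_0(\Omega)$. Hence $E_a\subseteq E(a^{[3]})\subseteq E(a)$.

(c) Let $c$ be the function $x^{1/3}$, so that $\{c,c,y\}=\{c,y,c\}=0$. By (2),
$$[L(c,c),L(c,y)]=L(x,y)\qquad\text{and}\qquad[L(c,y),L(c,c)]=0.$$
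So $L(x,y)=0$, and (3) with $q=y$ gives $Q(x)Q(y)=0$. Now exchange $x$ and $y$. ∎

## 4. Proof of Theorem A

**Lemma 4 (splitting).** *Let $V$ be any closed complex subspace of $E$, and let $a\in E\setminus V$. If $E(a)\setminus V$ contains no disjoint pair, then $Q(a)E(a)\subseteq V+\mathbb Ca$.*

*Proof.* Let $0\ne x\in E(a)$. For $t\in\mathbb R$, consider $h_t=x^{[3]}-tx$, which is the real function $s^3-ts$ in $E_x\subseteq E(a)$. Its positive and negative parts $h_t^\pm$ depend continuously on $t$. They are disjoint, so one of them lies in $V$. Hence the closed sets
$$\{t:h_t^+\in V\}\qquad\text{and}\qquad\{t:h_t^-\in V\}$$
cover $\mathbb R$. The first contains $\|x\|^2$ and the second contains $0$. As $\mathbb R$ is connected, they meet. Thus $x^{[3]}-tx\in V$ for some $t$.

Consequently, if $f$ and $g$ are complex-linear functionals vanishing on $V$, then
$$f(x^{[3]})\,g(x)=g(x^{[3]})\,f(x)\qquad(x\in E(a)).$$
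Put $x=a+\lambda y$ with $y\in E(a)$ and $\lambda\in\mathbb C$. Both sides are polynomials in $\lambda$ and $\bar\lambda$, and $\bar\lambda$ arises only from the middle variable of $x^{[3]}$. Comparing the coefficients of the monomial $\bar\lambda$ gives
$$f(Q(a)y)\,g(a)=g(Q(a)y)\,f(a).$$
Choose $g$ with $g(a)=1$. Then every $f$ that vanishes on $V+\mathbb Ca$ vanishes at $Q(a)y$. So $Q(a)y\in V+\mathbb Ca$. ∎

*Proof of Theorem A.* If $\delta$ is continuous, then $S=0$ and $J=E$. So (i)⇒(ii), and (ii)⇒(iii) is trivial. Assume (iii).

**Step 1: two properties of $J$.** By its definition $J$ is closed, and by Lemma 1(b), $J=\{a: Q(a)\text{ is good}\}$. Since the good operators form a right ideal, the fundamental formula gives
$$a\in J\ \Longrightarrow\ E(a)\subseteq J.\tag{4}$$
If $Q(a)^2$ is good, then so is $Q(a^{[3]})=Q(a)^3$, and $a\in E(a^{[3]})\subseteq J$. Thus
$$Q(a)^2\text{ is good}\ \Longrightarrow\ a\in J.\tag{5}$$

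**Step 2: $J$ is a complex subspace on which $\delta$ is bounded.** Let $a\in J$ and let $c\in E_a$ be its cube root. By (4), $\mathbb Ca\subseteq J$ and $c\in J$. So $Q(c)$ is good, and by (iii) and Lemma 1(b) so is $L(c,c)$. Lemma 1(c) now gives $\|\delta a\|\le K\|a\|$.

For $b\in E$, identity (3) with $p=b$ and $x=y=c$ reads
$$Q(a,b)=2L(c,c)\,Q(b,c)-Q(c)\,L(c,b),$$
so $Q(a,b)$ is good. If also $b\in J$, then $Q(a+b)=Q(a)+2Q(a,b)+Q(b)$ is good, and $a+b\in J$.

**Step 3: if $a\notin J$, then $E(a)\setminus J$ contains a disjoint pair.** Otherwise Lemma 4 gives $Q(a)^2E\subseteq J+\mathbb Ca$. In this space $J$ is closed and of finite codimension, so $\delta$ is bounded on it by Step 2. Thus $Q(a)^2$ is good, contrary to (5).

**Step 4: $J=E$.** Suppose that $b_0\notin J$. By Step 3, choose recursively disjoint pairs
$$a_n,b_n\in E(b_{n-1})\setminus J\qquad(n\ge1).$$
For $m>n$, Lemma 3(a) shows that $a_m\in E(b_n)$, and hence that $a_m$ is disjoint from $a_n$. By Lemma 2, some $Q(a_n)^2$ is good. Then $a_n\in J$ by (5), a contradiction.

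So $J=E$, and $\delta$ is bounded by Step 2. ∎

**Remark.** Complex scalars are used in an essential way only to isolate the coefficient of $\bar\lambda$ in Lemma 4. They cannot be dispensed with, as the following variant of an example in [HN] shows.

Let $H$ be the closed real span of an infinite sequence of anticommuting self-adjoint unitaries. It is a real Hilbert space and a real JB\*-triple, with
$$\{a,b,c\}=\langle a,b\rangle c+\langle c,b\rangle a-\langle a,c\rangle b.$$
Extend the inner product by zero to $H\oplus\mathbb R$. The same formula makes $X=\mathbb R$ a module, with $\{a,b,x\}=\langle a,b\rangle x=-\{a,x,b\}$. Every linear functional on $H$ is then a derivation. For a discontinuous one, $S=\mathbb R$ and $J=\{0\}$, so (ii) holds and (i) fails.

## 5. Derivations into $E^*$ and $E$

The dual $E^*$ is a module under $\{a,b,\varphi\}(x)=\varphi\{b,a,x\}$ and $\{a,\varphi,b\}(x)=\overline{\varphi\{a,x,b\}}$. The next result is [PR, Corollary 15]. For derivations into $E$ it is due to [BF, HMPR].

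**Corollary 5.** *Every derivation from a real or complex JB\*-triple $E$ into $E^*$ or into $E$ is continuous.*

*Proof.* First let $E$ be complex and $a\in J$. We check (iii), using that $S$ is a submodule (Lemma 1(a)).

Let $X=E^*$. Each functional in $S$ vanishes on $Q(a)E$, and hence at $a\in E(a)$. For $\varphi\in S$ and $x\in E$ we have $\{a,x,\varphi\}\in S$, so
$$\{a,a,\varphi\}(x)=\varphi\{x,a,a\}=\{a,x,\varphi\}(a)=0.$$

Let $X=E$ and $s\in S$. Since $Q(s)E\subseteq S$, we have $Q(Q(s)a)=Q(s)Q(a)Q(s)=0$. An element with zero cube is zero, so $Q(s)a=0$. Polarising in $s$ gives $L(s,a)S=0$.

Now let $(p,q)$ be $(s,a)$ or $(a,s)$, and suppose that $L(p,q)S=0$. For $y\in E$, identity (3) with $x=\{q,p,y\}\in S$ gives $x^{[3]}=0$. Hence $L(q,p)=0$. Applying this twice, we get $L(a,s)=0$ and then $L(s,a)=0$. So $\{a,a,s\}=L(s,a)a=0$.

If $E$ is real, its complexification $\widehat E$ is a complex JB\*-triple [IKR, Proposition 2.2]. Extend $\delta:E\to E$ complex-linearly to $\widehat E\to\widehat E$, or $\delta:E\to E^*$ conjugate-linearly to $\widehat E\to\widehat E^*$. In each variable, the two sides of (1) are then both linear or both conjugate-linear. So (1) persists, and the complex case applies. ∎

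## 6. Proof of Theorem B

We use Lemmas 1 and 2 and basic C\*-algebra theory. As in Ringrose's proof, this includes the classical fact that an infinite-dimensional C\*-algebra contains a self-adjoint element with infinite spectrum [O].

We have $A=A_{sa}\oplus iA_{sa}$, and $h\mapsto ih$ is an isometric isomorphism between these two real subtriples. So it suffices to treat a triple derivation on $A_{sa}$. Complexify the module, extend its products complex-trilinearly, and extend the derivation complex-linearly. This gives a map $\delta$ on $A$ that satisfies (1) for the product
$$\{a,b,c\}=\tfrac12(abc+cba),$$
which has no adjoint in the middle. Section 2 applies to this product. Write $\ell_ax=ax$ and $r_ax=xa$, and consider the complex subspace
$$I=\{a\in A:\ \ell_a\text{ and }r_a\text{ are good}\}.$$

**Step 1: $I$ is a two-sided ideal.** Let $a\in I$ and $b\in A$. The operators $\ell_{ab^2}=\ell_a\ell_{b^2}$ and $r_{b^2a}=r_ar_{b^2}$ are good. By Lemma 1(a), $L(b,b)T$ is good whenever $T$ is. Hence
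$$\ell_{b^2a}=2L(b,b)\ell_a-\ell_ar_{b^2}\qquad\text{and}\qquad r_{ab^2}=2L(b,b)r_a-r_a\ell_{b^2}$$
are good too. So $ab^2,b^2a\in I$, and the squares span $A$.

**Step 2: $I$ is closed and $\delta$ is bounded on $I$.** For $a\in I$, the operators $L(a,a)=\frac12(\ell_a^2+r_a^2)$ and $Q(a)=\ell_ar_a$ are good. By Lemma 1(b), the same holds for $a$ in the closure $\bar I$.

The closed ideal $\bar I$ is a C\*-algebra, so its self-adjoint elements have self-adjoint cube roots in $\bar I$. By Lemma 1(c), $\delta$ is bounded on $\bar I_{sa}$, and hence on $\bar I$. For $a\in\bar I$ the operators $\ell_a$ and $r_a$ map into $\bar I$, so they are good. Thus $\bar I=I$.

**Step 3: $I$ has finite codimension.** Otherwise there is $h\in A_{sa}$ whose image in $A/I$ has infinite spectrum. Choose continuous functions $f_{kn}:\mathbb R\to[0,1]$, for $k,n\ge1$, with pairwise disjoint supports. Choose them so that each vanishes at $0$ and is nonzero somewhere on that spectrum. The positive contractions $a_{kn}=f_{kn}(h)$ have pairwise products zero, and no power of any $a_{kn}$ lies in $I$.

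Put $b_k=\sum_n2^{-n}a_{kn}$. By Lemma 2 applied to the operators $Q(b_k)$, there is a $k$ for which $Q(b_k)^2=Q(b_k^2)$ is good. Fix this $k$ and put
$$b=b_k^2,\qquad a_n=a_{kn},\qquad d_n=a_nb^2=2^{-4n}a_n^5.$$
Since $a_n$ commutes with $b$,
$$\ell_{d_n}=2L(a_n,b)\,\ell_b-Q(b)\,r_{a_n},\qquad r_{d_n}=2L(a_n,b)\,r_b-Q(b)\,\ell_{a_n}.$$
As $Q(b)$ is good, Lemma 1(a) shows that both sequences $(\ell_{d_n})$ and $(r_{d_n})$ satisfy the hypotheses of Lemma 2, with
$$w(z)=\|z\|+\|\delta(bz)\|+\|\delta(zb)\|.$$
Hence $d_n^2=2^{-8n}a_n^{10}$ lies in $I$ for large $n$, a contradiction.

Thus $\delta$ is bounded on a closed subspace of finite codimension, and so it is bounded.

Finally, let $D$ be a Jordan derivation, that is, a linear map with $D(a\circ b)=Da\circ b+a\circ Db$. Here $a\circ b=\frac12(ab+ba)$, and a bimodule carries the action $a\circ x=x\circ a=\frac12(ax+xa)$. On $A_{sa}$ we have
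$$\{a,b,c\}=(a\circ b)\circ c+(c\circ b)\circ a-(a\circ c)\circ b.$$
Define the module triple products by the same formula. Then $D|_{A_{sa}}$ satisfies (1), so it is bounded. By linearity, so is $D$. ∎
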